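\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Ends of manifolds with weighted Poincar\'e inequality]{Sharp rigidity for the ends of complete manifolds with weighted Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete manifolds of dimension $n\geq4$ with a Poincar\'e weight $\rho$ and $\Ric\geq-\frac4{n-1}\rho$. Nothing is assumed about the sign of $\rho$ or its behavior at infinity. We prove that such a manifold is either a warped product $\R\times_{e^{at}}N$ with constant weight, or all its ends but at most one have finite volume, decaying at an exponential rate strictly larger than a sharp spectral threshold. In particular, a nonnegative nonconstant weight with a limit at infinity forces the manifold to have one end. Examples with any number of ends realize all the rates that the theorem allows.
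\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the ends of complete manifolds whose negative Ricci curvature is controlled by the weight in a Poincar\'e inequality. The subject goes back to P.~Li and J.~Wang, who treated constant weights in \cite{LW2} and general weights in \cite{LW3}. All manifolds $M$ below are connected, noncompact and without boundary.

\begin{defi}
Let $\rho$ be a continuous function, of any sign, on a complete manifold $(M^n,g)$. Then $M$ satisfies a \emph{weighted Poincar\'e inequality with weight $\rho$} if
\[
\int_M\rho\phi^2\leq\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).
\]
If in addition $\rho\geq0$ and the metric $\rho g$ is complete, $M$ has \emph{property $(\mathcal P_\rho)$}.
\end{defi}

Weights with a limit at infinity were handled by Li--Wang \cite[Theorem C]{LW3} when the limit is zero, and by L.~Wang \cite{W} when it is positive.

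\begin{thm}[P.~Li \& J.~Wang; L.~Wang]\label{old}
Let $M^n$, $n\geq4$, have property $(\mathcal P_\rho)$ and $\Ric\geq-\frac4{n-1}\rho$. If $\rho\to0$ at infinity, then $M$ has one end. If $\rho$ tends to a positive constant, then $M$ has one end or is a warped product $(\R\times N,dt^2+\eta^2(t)g_N)$ with $N$ compact and $\rho=\frac{(n-1)^2}4\eta''/\eta$.
\end{thm}

The constant $\frac4{n-1}$ is critical. With any smaller positive constant, a manifold with more than one end is a cylinder, whatever the weight. This is due to Antonelli--Pozzetta--Xu \cite{APX} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR}. At the critical constant, Sun--Wang--Zhu \cite{SWZ} and Mannella--Pozzetta \cite{MP} recently proved a warped product splitting for arbitrary weights when $n=3$. They also showed by two-ended examples that it fails for every $n\geq4$. The positive results we know of for $n\geq4$ need a hypothesis at infinity: a limit of $\rho$ as above, compact support of $\rho_+$ \cite{CMMR}, or completeness of an auxiliary conformal metric \cite{SWZ}.

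We determine what is true for $n\geq 4$ without any such hypothesis. An \emph{end} is an unbounded component of the complement of a compact smooth domain, and $B(R)$ is the ball of radius $R$ about a fixed point. For an end $F$ of finite volume, let
\[
\mu(F)=\liminf_{R\to\infty}\,-\frac1R\log\Vol(F\setminus B(R))\in[0,\infty]
\]
be its rate of volume decay. Let
\[
\Lambda(M)=\sup\{\lambda_1(E): E\text{ is an end of infinite volume}\}.
\]
Here $\lambda_1$ is the bottom of the Dirichlet spectrum, all compact domains are allowed, and $\Lambda(M)=0$ if $M$ has finite volume. Neither quantity involves $\rho$. The weighted Poincar\'e inequality gives $\Lambda(M)\geq\liminf_{E\ni x\to\infty}\rho$ for every end $E$ of infinite volume.

\begin{thm}[Main theorem]\label{main}
Let $M^n$, $n\geq4$, be a complete manifold satisfying a weighted Poincar\'e inequality with weight $\rho$, and suppose that
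\[
\Ric\geq-\frac4{n-1}\rho .
\]
If $M$ has more than one end, then exactly one of the following holds.
\begin{enumerate}
\item $M=\R\times N$ with the metric $dt^2+e^{2at}g_N$, where $a\geq0$ and $N$ is compact with $\Ric_N\geq0$. Moreover $\rho\equiv\frac{(n-1)^2}4a^2$.
\item With respect to any compact domain, all ends $F$ but at most one have finite volume and satisfy
\[
\mu(F)>2\sqrt{\Lambda(M)} .
\]
\end{enumerate}
\end{thm}

The hypothesis says only that $-\frac4{n-1}\Delta+\lambda_{\Ric}\geq0$, where $\lambda_{\Ric}$ is the least eigenvalue of the Ricci tensor. So cylinders are the only manifolds in this class with two ends of infinite volume. In case (1) with $a>0$, the end of finite volume has $\mu(F)=(n-1)a=2\sqrt{\Lambda(M)}$. In terms of the weight we obtain the following.

\begin{cor}\label{cor}
Let $M^n$, $n\geq4$, be complete and satisfy a weighted Poincar\'e inequality with weight $\rho\geq0$, $\rho\not\equiv0$. Suppose $\Ric\geq-\frac4{n-1}\rho$. Then $M$ has exactly one end $E$ of infinite volume, and every other end $F$ satisfies
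\begin{equation}\label{AB}
\liminf_{E\ni x\to\infty}\rho\ \leq\ \limsup_{F\ni x\to\infty}\rho .
\end{equation}
Equality holds only in case (1) of Theorem \ref{main} with $a>0$. In particular, if $\rho$ is nonconstant and has a limit in $[0,\infty]$ at infinity, then $M$ has only one end.
\end{cor}

Thus property $(\mathcal P_\rho)$ is unnecessary in Theorem \ref{old}, and the warped product there occurs only for constant $\rho$. Inequality \eqref{AB} was proved in \cite{W} for manifolds already known to be warped products. Once it is strict, there is no further restriction on the limits or on the number of ends.

\begin{prop}\label{examples}
Let $n\geq4$, $k\geq1$ and $0\leq A<B_i\leq\infty$ for $i=1,\dots,k$. There is a complete $M^n$ with property $(\mathcal P_\rho)$ and $\Ric\geq-\frac4{n-1}\rho$ which has exactly $k+1$ ends $E,F_1,\dots,F_k$, and
\[
\lim_{E\ni x\to\infty}\rho=\Lambda(M)=A,\qquad \lim_{F_i\ni x\to\infty}\rho=\tfrac14\mu(F_i)^2=B_i .
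\]
\end{prop}

The proofs of Theorem \ref{old} use the pointwise gradient estimate for harmonic functions, which requires bounds on $\rho$. Instead, we compare both $\mu(F)$ and $\Lambda(M)$ with a weighted Cheeger constant $I(F)$ of the end. Apart from the cylinder, we prove for all ends but one that $I(F)>0$ and
\[
\sqrt{\Lambda(M)}\ \leq\ \frac{n-1}{2(n-3)}\,I(F)\ \leq\ \frac{\mu(F)}2 .
\]
The positivity of $I(F)$ and the right inequality come from geodesics of a conformal metric. This method appears in \cite{SY,CMMR}, and its Busemann function form is due to Hong--Wang \cite{HW}; see also \cite{SWZ}. The Cheeger constant supplies hypersurfaces of controlled weighted mean curvature, namely Gromov's $\mu$-bubbles \cite{G}, weighted as in \cite{AX,APX}. The left inequality follows from a divergence identity for their capacity potentials, in the spirit of \cite{AFM}. The use of H\"older's inequality in that step is taken from \cite{W}.

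Section 2 collects the tools. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Proposition \ref{examples} in Section 4.

\begin{remark}
The examples have $\rho\geq A$ and $\Ric\geq-\frac4{n-1}\max_iB_i$. Take the $B_i$ close to $A>0$. It follows that if $\frac4{n-1}$ is replaced by any larger number, then even a constant weight allows arbitrarily many ends. We do not know whether $\mu(F)^2/4$ can be replaced in Theorem \ref{main} by the bottom of the essential spectrum of $F$.
\end{remark}

\section{Preliminary}

In Sections 2 and 3, $M$ satisfies the hypotheses of Theorem \ref{main}, and
\[
m=n-1,\qquad\gamma=\frac4m,\qquad\theta=2-\gamma .
\]
The assumption $n\geq4$ gives $\theta\geq\gamma/2>0$.

It suffices to prove Theorem \ref{main} for the locally Lipschitz weight $\rho_0=-\lambda_{\Ric}/\gamma\leq\rho$. Indeed, (2) does not involve the weight. If (1) holds for $\rho_0$, use the test functions $e^{-mat/2}\chi(t/R)$, with $\chi$ a fixed cut-off function, and let $R\to\infty$. This gives $\int_M(\rho-\rho_0)e^{-mat}\leq0$, so $\rho=\rho_0$.

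We therefore assume that $\rho$ is locally Lipschitz. By \cite[Theorem 1]{FS} there is a positive $u\in C^{2,\alpha}_{\rm loc}(M)$ with $\Delta u+\rho u=0$. Its logarithm $w=\log u$ satisfies
\begin{equation}\label{weq}
\Delta w=-|\nabla w|^2-\rho .
\end{equation}

\subsection{Weighted distance}
Let $\tilde g=u^{2\gamma}g$, with distance $\tilde d$. This metric is $C^2$, which is enough for Jacobi fields and polar coordinates. It need not be complete.

Let $S$ be a point or a $C^2$ hypersurface. Let $\sigma$ be a $\tilde g$-geodesic leaving $S$ orthogonally, parametrized by \emph{$g$-arclength} $s$. A prime denotes $d/ds$, and $\nabla^\perp$ is the part of the gradient orthogonal to $\sigma'$. Before the first focal point, let $H$ and $J$ be the mean curvature and area element, measured in $g$, of the $\tilde g$-parallel hypersurfaces of $S$. Put
\[
h=H+\gamma w'=(\log(Ju^\gamma))' .
\]

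\begin{lemma}[Riccati inequality]\label{ric}
Along $\sigma$,
\begin{equation}\label{riccati}
h'\leq-\frac1m(h+\theta w')^2-\gamma|\nabla^\perp w|^2 .
\end{equation}
In particular $h$ is nonincreasing. Suppose that $h(\ell)>0$, and let $q=2\theta/m$.
\begin{enumerate}
\item[(a)] If $\tilde\ell$ is the $\tilde g$-length of $\sigma|_{[0,\ell]}$, then $(hu^q)(\ell)\leq m\,\tilde\ell^{\,q/\gamma}\ell^{-1-q/\gamma}$.
\item[(b)] If $S$ is a hypersurface, then $h(\ell)\,u^q(s)\leq(hu^q)(0)\,e^{-h(\ell)s/m}$ for $0\leq s\leq\ell$.
\item[(c)] If $S=\{x\}$, then $(Ju^{4-\gamma}h^m)(\ell)\leq m^mu(x)^{4-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=\gamma w$. The geodesic equation is $\nabla_{\sigma'}\sigma'=\nabla^\perp\varphi$, so $\varphi''=\nabla^2\varphi(\sigma',\sigma')+|\nabla^\perp\varphi|^2$. The conformal change formula, the Ricci bound and \eqref{weq} give
\[
\widetilde{\Ric}(\sigma',\sigma')=\Ric(\sigma',\sigma')-(m-1)\varphi''-\Delta\varphi\geq-(m-1)\varphi''+\gamma|\nabla w|^2 .
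\]
The $\tilde g$-mean curvature is $e^{-\varphi}(H+m\varphi')$. Its usual Riccati inequality therefore gives
\[
(H+m\varphi')'-\varphi'(H+m\varphi')\leq-\frac1m(H+m\varphi')^2+(m-1)\varphi''-\gamma|\nabla w|^2 .
\]
That is, $h'\leq-\frac1mH^2-\gamma w'H-\gamma|\nabla w|^2$. Since $\gamma=4/m$ and $H+2w'=h+\theta w'$, this is \eqref{riccati}.

Now $h\geq h(\ell)>0$ on $(0,\ell]$, and $Y=hu^q$ satisfies
\[
(\log Y)'\leq-\frac{(h+\theta w')^2}{mh}+\frac{2\theta w'}m\leq-\frac hm .
\]
This gives (b). It also gives $(1/Y)'\geq u^{-q}/m$. Then (a) follows from H\"older's inequality in the form $\int_0^\ell u^{-q}ds\geq\ell^{1+q/\gamma}\tilde\ell^{-q/\gamma}$. Finally $Ju^\gamma Y^m=Ju^{4-\gamma}h^m$ is nonincreasing. When $S$ is a point, $J\sim s^m$ and $h\sim m/s$ as $s\to0$, and (c) follows.
\end{proof}

Let $d=\tilde d(S,\cdot)$. Let $U$ be an open set, disjoint from $S$, each point of which is joined to $S$ by a minimizing $\tilde g$-geodesic. Then $h$ is defined almost everywhere on $U$, where $\nabla d=u^\gamma\sigma'$ and the volume element is $J\,ds\,dA$. Integrate by parts along each geodesic up to its cut point and discard the boundary term, which has a favorable sign. We obtain
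\begin{equation}\label{lap}
\Delta d\leq u^\gamma h\quad\text{on $U$ in the sense of distributions.}
\end{equation}

\subsection{About ends and bubbles}
For a set $\Omega$ of locally finite perimeter put $P(\Omega)=\int_{\partial^*\Omega}u^\gamma$ and $V(\Omega)=\int_\Omega u^\gamma$. Let $F$ be an unbounded open set with compact smooth boundary. Its \emph{weighted Cheeger constant at infinity} is
\[
I(F)=\lim_{R\to\infty}\ \inf\left\{\frac{P(\Omega)}{V(\Omega)}:\ \Omega\Subset F\setminus\overline{B(R)},\ V(\Omega)>0\right\}\in[0,\infty].
\]
We call $F$ \emph{$\tilde g$-complete} if $\tilde d(\partial F,\cdot)$ is proper on $\overline F$. We call $F$ a \emph{cusp} if it is $\tilde g$-complete and $I(F)>0$.

Given a smooth function $\mathfrak h$, a \emph{bubble} is an open set $\Omega$ with nonempty compact boundary which minimizes
\[
\mathcal A(\Omega)=P(\Omega)-\int_\Omega\mathfrak h\,u^\gamma
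\]
under variations supported in a neighborhood of $\partial\Omega$. We use the following standard facts; see \cite[Part III]{Mag} and \cite[Lemma 2.3]{APX}.
\begin{itemize}
\item The boundary has finite area, and $\Omega$ has positive lower volume density at each boundary point.
\item Outside a closed singular set of Hausdorff dimension at most $n-8$, the boundary is a $C^{2,\alpha}$ hypersurface. There $H+\gamma w_\nu=\mathfrak h$, where $\nu$ is the outer normal and $H=\dv\nu$.
\item A boundary point touched by a ball from either side is regular, because its tangent cones lie in a half-space.
\end{itemize}
By the last fact, Lemma \ref{ric} and \eqref{lap} apply to $S=\partial\Omega$.

\begin{lemma}[Existence of bubbles]\label{bub}\
\begin{enumerate}
\item If $\kappa>I(F)$, then for every $R$ there is a bubble $\Omega\Subset F\setminus\overline{B(R)}$ with $\mathfrak h\leq\kappa$.
\item If $0<\kappa<I(F)$ and $V(F)<\infty$, then there is a bubble $\Omega$ with $\mathfrak h\geq\kappa$ such that $\overline\Omega\subset F$ and $F\setminus\Omega$ is bounded.
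\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be an open set with compact smooth boundary, with thin inner and outer collars $\mathcal C^-$ and $\mathcal C^+$. Apply the divergence theorem to $u^\gamma$ times the gradient of the signed distance to $\partial D$. This gives a constant $C_D$, independent of the width of the collars, with
\begin{equation}\label{collar}
\begin{aligned}
P(\Omega\setminus\mathcal C^-)&\leq P(\Omega)+C_DV(\Omega\cap\mathcal C^-)&&\text{if }\Omega\subset D,\\
P(\Omega\cup\mathcal C^+)&\leq P(\Omega)+C_DV(\mathcal C^+\setminus\Omega)&&\text{if }\Omega\supset D.
\end{aligned}
\end{equation}

(1) Choose $\Omega_0\Subset D\Subset F\setminus\overline{B(R)}$ with $P(\Omega_0)<\kappa V(\Omega_0)$. Choose $\mathfrak h\leq\kappa$ equal to $\kappa$ on $\Omega_0$ and less than $-C_D$ on $\mathcal C^-$. A minimizer of $\mathcal A$ among subsets of $D$ has negative energy, so it is nonempty. By \eqref{collar} it avoids $\mathcal C^-$, so it is a bubble.

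(2) Fix $\kappa<\kappa'<I(F)$. Let $F'$ be the part of $F$ outside a large compact smooth domain, so that $P\geq\kappa'V$ for bounded subsets of $F'$. Since $V(F)<\infty$, the co-area formula gives arbitrarily distant smooth cross-sections of $F$ of arbitrarily small weighted area. Hence $P\geq\kappa'V$ for all subsets of $F'$. Also, for each $\e>0$ there is a more distant part $D$ of $F$ with $P(D)\leq\e$.

Choose $\mathfrak h\geq\kappa$ which exceeds $C_D$ on a thin collar $\mathcal C^+$, equals $\kappa$ away from $\partial D$, and satisfies $\int(\mathfrak h-\kappa)u^\gamma\leq\e$. Let $\Omega$ minimize $\mathcal A$ subject to $D\subset\Omega\subset F'$. By \eqref{collar} it contains $\mathcal C^+$. Moreover
\[
(\kappa'-\kappa)V(\Omega)-\e\leq\mathcal A(\Omega)\leq\mathcal A(D)\leq\e .
\]
The lower density estimate for $\Omega$ uses only the competitors $\Omega\setminus B(x,r)$. So it holds in a fixed neighborhood of $\partial F'$, with constants independent of $\e$. For small $\e$ the bound on $V(\Omega)$ thus forces $\overline\Omega$ to miss $\partial F'$. Hence $\Omega$ is a bubble.
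\end{proof}

\subsection{About harmonic functions}
We need Lemma 4.1 of \cite{LW3}, in the following form.

\begin{lemma}[Improved Bochner formula]\label{boch}
Let $f$ be harmonic on an open subset of $M$ and let $p=|\nabla f|$. Where $p>0$,
\[
\mathcal D:=p\Delta p-\frac1m|\nabla p|^2+\gamma\rho p^2\geq0 .
\]
Suppose $f$ is defined on all of $M$, $p>0$ and $\mathcal D\equiv0$. Then $M=(\R\times N,dt^2+\eta^2(t)g_N)$, the slices are the level sets of $f$, and $\rho=\frac{m^2}4\eta''/\eta$. Since $M$ has more than one end, $N$ is compact.
\end{lemma}

\section{Proof of Main Theorem}

We first show that, except on a cylinder, all ends but one are cusps.

\begin{lemma}\label{split}
Suppose that two distinct ends with respect to some compact domain are not cusps. Then $\rho\equiv0$ and Theorem \ref{main}(1) holds with $a=0$.
\end{lemma}

\begin{proof}
Let $M^+$ be one of these ends, $\Gamma=\partial M^+$ and $M^-=M\setminus\overline{M^+}$. Neither $M^+$ nor $M^-$ is a cusp. On each side choose compact sets $S_j^\pm$ as follows.
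\begin{itemize}
\item If $M^\pm$ is not $\tilde g$-complete, let $S_j^\pm=M^\pm\cap\partial D_j$, where $D_j\supset B(j)$ is a smooth exhaustion of $M$. Then $\tilde d(\Gamma,S_j^\pm)$ is bounded.
\item If $M^\pm$ is $\tilde g$-complete, then $I(M^\pm)=0$. Let $S_j^\pm$ be the boundary of a bounded bubble in $M^\pm\setminus B(j)$ with $\mathfrak h\leq1/j$.
\end{itemize}
Put $d_j^\pm=\tilde d(S_j^\pm,\cdot)$, $L_j=\tilde d(S_j^+,S_j^-)$ and $e_j=d_j^++d_j^--L_j\geq0$. Every path from $S_j^+$ to $S_j^-$ crosses the compact set $\Gamma$, so $e_j(x_j)=0$ for some $x_j\in\Gamma$. Along a subsequence, $d_j^\pm-d_j^\pm(x_j)$ converges locally uniformly to a function $b^\pm$. Then $e=b^++b^-=\lim e_j$ is nonnegative and vanishes somewhere.

Let $x$ be any zero of $e$. Choose $c>0$ and a small ball $U$ about $x$ such that $e_j<c\leq d_j^\pm$ on $U$ for large $j$. A path from $z\in U$ to $S_j^+$ which meets $S_j^-$ has $\tilde g$-length at least
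\[
d_j^-(z)+L_j=d_j^+(z)+2d_j^-(z)-e_j(z)\geq d_j^+(z)+c .
\]
So almost minimizing paths from $z$, stopped when they reach $S_j^+$, avoid $S_j^-$. They stay in a compact set: on an incomplete side they are confined by $S_j^\pm$, and on a complete side by their length. Hence $d_j^+(z)$ is realized by a geodesic. The same holds for $d_j^-(z)$.

If $S_j^\pm$ bounds a bubble, then $h\leq1/j$ along these geodesics. Otherwise their $\tilde g$-lengths are bounded and their $g$-lengths tend to infinity. In that case the positive part $h_+$ tends to zero uniformly on $U$ by Lemma \ref{ric}(a). By \eqref{lap}, both $b^\pm$ are superharmonic on $U$, and the strong maximum principle gives $e=0$ on $U$.

Thus $e\equiv0$ on $M$ and $b^+$ is harmonic. The minimum of $b^+$ on a $\tilde g$-sphere of small radius $r$ about a point $z$ is $b^+(z)-r$, because the same is true of $d_j^+$. So $|\nabla b^+|=u^\gamma$. The level sets of $b^+$ are therefore $\tilde g$-parallel, with $u^\gamma h=\Delta b^+=0$. Since $\theta>0$, \eqref{riccati} gives $\nabla w\equiv0$. Hence $\rho\equiv0$ and $\Ric\geq0$, and the Cheeger--Gromoll splitting theorem \cite{CG} finishes the proof.
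\end{proof}

\begin{lemma}\label{decay}
A cusp $F$ has finite volume, and $\mu(F)\geq2I(F)/\theta$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<I(F)$.

\emph{Step 1: $V(F)<\infty$.} Let $d=\tilde d(\partial F,\cdot)$ on $F$. By Lemma \ref{ric}(b), the minimizing geodesics from $\partial F$ with $h(\ell)\geq\kappa/2$ have uniformly bounded $\tilde g$-length. So $\Delta d\leq\frac\kappa2u^\gamma$ on $\{d>t_0\}$ for large $t_0$. Let $\phi=\zeta(d)$, where $\zeta$ is $0$ outside $[t_0,t_1+1]$, is $1$ on $[t_0+1,t_1]$, and is linear in between. For large $t_0$, the definition of $I(F)$ and the co-area formula give
\[
\kappa\int_F\phi u^\gamma\leq\int_F|\nabla\phi|u^\gamma=2\int_{\{t_0<d<t_0+1\}}u^{2\gamma}-\int_F\langle\nabla\phi,\nabla d\rangle\leq C+\frac\kappa2\int_F\phi u^\gamma .
\]
Letting $t_1\to\infty$ proves the claim.

Now let $\Omega$ be the bubble of Lemma \ref{bub}(2), and let $b=\tilde d(\partial\Omega,\cdot)$ on $\Omega$. The geodesics which enter $\Omega$ have $h(0)=-\mathfrak h$. Hence
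\begin{equation}\label{inward}
h\leq-\kappa,\qquad\Delta b\leq-\kappa u^\gamma\quad\text{on }\Omega .
\end{equation}

\emph{Step 2: $\inf_Fu>0$.} Suppose that $u(x_j)\to0$ with $x_j\in\Omega$. Then $x_j\to\infty$, so $b(x_j)\to\infty$. Let $d_j=\tilde d(x_j,\cdot)$ and $e_j=d_j+b-b(x_j)\geq0$. The function $e_j$ vanishes at a point of the compact set $\{b=1\}$. Along a subsequence, $e_j\to e$ locally uniformly, and $e(x)=0$ for some $x$ with $b(x)=1$.

Choose a ball $U\Subset\Omega$ about $x$ on which $e_j<b$ for large $j$. A path from $z\in U$ to $x_j$ which meets $\partial\Omega$ has $\tilde g$-length at least $b(z)+b(x_j)>d_j(z)+b(z)$. As $F$ is $\tilde g$-complete, $d_j(z)$ is realized by a geodesic in $\Omega$. Thus $\Delta d_j\leq u^\gamma h_j$ on $U$, where $h_j$ is the function $h$ for $S=\{x_j\}$.

A minimizing geodesic spends a uniformly bounded length in $U$. Integrating Lemma \ref{ric}(c) in polar coordinates about $x_j$, we get
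\[
\int_U(h_j)_+^m\leq Cu(x_j)^{4-\gamma}\to0 .
\]
With \eqref{inward}, this gives $\Delta e\leq-\kappa u^\gamma<0$ on $U$. That is impossible, since $e$ has a minimum at $x$.

\emph{Step 3: the rate of decay.} Along a minimizing geodesic from $\partial\Omega$ into $\Omega$, put $K=-h\geq\kappa$ and $Z=h+\theta w'$. For $0<\delta<\gamma$ we have
\[
K'\geq\frac{Z^2}m,\qquad(\log(Ju^\delta))'=-\frac{(2-\delta)K+(\gamma-\delta)Z}\theta .
\]
Maximizing over $Z$, we find for every $k\geq1$ that
\begin{equation}\label{ck}
(\log(Ju^\delta K^{-k}))'\leq-c_kK,\qquad c_k=\frac{2-\delta}\theta-\frac{(\gamma-\delta)^2}{k\gamma\theta^2}.
\end{equation}
Here $c_k\geq c_1>0$, because $(2-\delta)\gamma\theta\geq\gamma^2(1-\delta/2)>(\gamma-\delta)^2$. Set $K_0=c_k\kappa/c_1$ and
\[
Q=Ju^\delta\max\{(K_0/K)^k,\ K_0/K\}.
\]
Apply \eqref{ck} with exponent $k$ where $K\leq K_0$, and with exponent $1$ where $K\geq K_0$. Almost everywhere we obtain both
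\[
Q'\leq-c_k\kappa\,Q\qquad\text{and}\qquad Q'\leq-c_1KQ\leq-c_1K_0\,Ju^\delta .
\]
Also $Q(0)$ is bounded independently of the geodesic. So the integral of $Ju^\delta$ from $s=R$ to the cut point is at most $Q(R)/(c_1K_0)\leq Ce^{-c_k\kappa R}$.

If $\partial\Omega\subset B(R_0)$, then $s\geq R$ on $\Omega\setminus B(R+R_0)$. Integrating over $\partial\Omega$ and using Step 2, we get for large $R$
\[
\Vol(F\setminus B(R))\leq C\int_{F\setminus B(R)}u^\delta\leq Ce^{-c_k\kappa R}.
\]
Thus $\mu(F)\geq c_k\kappa$. Let $k\to\infty$, $\delta\to0$ and $\kappa\to I(F)$.
\end{proof}

In the next two lemmas we assume that $M$ is not a cylinder and that $\Lambda=\Lambda(M)>0$. By Lemmas \ref{split} and \ref{decay}, every end of infinite volume has a complement of finite volume.

Let $\Omega$ be a bounded bubble or a bounded smooth domain. Fix an end $E$ of infinite volume with $\lambda=\lambda_1(E)>0$. Fix a cut-off function $\psi$ supported in $E$ and equal to $1$ on $E$ outside a compact set.

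The capacity potentials of $\overline\Omega$ in an exhaustion of $M$ take values in $[0,1]$ and have decreasing energy. They are bounded in $L^2(M)$, since $\lambda>0$ and $\Vol(M\setminus E)<\infty$. Their limit is therefore a positive superharmonic function in $W^{1,2}(M)$, and it is not constant. In particular $M$ is nonparabolic. The limit equals $1$ on $\overline\Omega$ and is harmonic elsewhere. It is continuous by the density estimate, and $C^2$ from outside up to the regular part of $\partial\Omega$.

Let $f$ be the multiple of this limit for which $\omega=-\Delta f$ is a probability measure. Put $T=f|_\Omega$ and $p=|\nabla f|$. On the regular part of $\partial\Omega$ we have $\omega=p\,dA$. Since $M$ is complete,
\begin{equation}\label{flux}
\int_M\langle\nabla f,\nabla\phi\rangle=\int_{\partial\Omega}\phi\,d\omega\qquad\text{for all continuous }\phi\in W^{1,2}(M).
\end{equation}
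Taking $\phi=\min(f,t)$ gives
\begin{equation}\label{level}
\int_{\{f<t\}}p^2=t\quad(0<t\leq T),\qquad\text{hence}\qquad\int_Mf^{\e-1}p^2=\frac{T^\e}\e\quad(\e>0).
\end{equation}

\begin{lemma}\label{key}
Let $\kappa>0$, and suppose $H+\gamma w_\nu\leq\kappa$ on the regular part of $\partial\Omega$. Then
\begin{equation}\label{keyineq}
\theta\sqrt\Lambda+\int_{\{p>0\}\setminus\overline\Omega}\left(\frac{\mathcal D}p+\gamma p\left|\nabla w-\tfrac12\nabla\log p\right|^2\right)\leq\kappa .
\end{equation}
In particular $\Lambda<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: consequences of $\lambda>0$.} Let $0<\e<1$. The functions $\psi\,(f^{(1+\e)/2}-t)_+$, $t>0$, lie in $W_0^{1,2}(E)$. Use them as test functions for $\lambda_1(E)$ and let $t\to0$. By \eqref{level} and the finiteness of $\Vol(M\setminus E)$,
\begin{equation}\label{L1}
\lambda\int_Mf^{1+\e}\leq\frac{(1+\e)^2T^\e}{4\e}+C,
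\end{equation}
with $C$ independent of $\e$. By the Schwarz inequality, \eqref{level} and \eqref{L1} give $\int_Mf^\e p<\infty$. Hence
\begin{equation}\label{finite}
\int_Mf^\e p^\beta<\infty\qquad\text{for }1\leq\beta\leq2 .
\end{equation}
H\"older's inequality gives
\[
\frac{T^\e}\e=\int_Mf^{\e-1}p^2\leq\left(\int_Mf^{\e-2}p^3\right)^{2/3}\left(\int_Mf^{1+\e}\right)^{1/3}.
\]
Together with \eqref{L1}, this yields
\begin{equation}\label{holder}
\liminf_{\e\to0}\ \e\int_Mf^{\e-2}p^3\geq2\sqrt\lambda .
\end{equation}

\emph{Step 2: a divergence identity.} For $1<\beta\leq\frac54$ set
\[
c=\e\left(\frac1\beta-\frac\gamma2\right),\qquad c'=c(1-\e)-\frac{\e^2}m .
\]
Fix $\e$ so small that both are positive for all such $\beta$. On $\{p>0\}\setminus\overline\Omega$ let $v=\log p$, $\tau=\log f$ and
\[
X=f^\e p^\beta\,(\nabla v-\gamma\nabla w-c\nabla\tau).
\]
We have $\Delta\tau=-|\nabla\tau|^2$ and $\Delta v=p^{-2}\mathcal D-\frac{m-1}m|\nabla v|^2-\gamma\rho$. By \eqref{weq} the weight $\rho$ cancels in $G=\dv X$, and
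\begin{align*}
\frac G{f^\e p^\beta}
&=\frac{\mathcal D}{p^2}-\frac{m-1}m|\nabla v|^2+\gamma|\nabla w|^2+c|\nabla\tau|^2\\
&\qquad+\langle\beta\nabla v+\e\nabla\tau,\ \nabla v-\gamma\nabla w-c\nabla\tau\rangle\\
&=\frac{\mathcal D}{p^2}+\gamma\left|\nabla w-\frac\beta2\nabla v-\frac\e2\nabla\tau\right|^2+\frac{(\beta-1)(m-1-\beta)}m|\nabla v|^2+c'|\nabla\tau|^2 .
\end{align*}
The choice of $c$ removes the term $\langle\nabla v,\nabla\tau\rangle$. Since $m\geq3$, the last three terms form a positive definite quadratic form in $(\nabla v,\nabla w,\nabla\tau)$. So $G\geq0$ and
\begin{equation}\label{XG}
|X|^2\leq C(n,\beta,\e)\,f^\e p^\beta\,G .
\end{equation}
At regular points of $\partial\Omega$ with $p>0$ we have $\nabla f=-p\nu$, and $\Delta f=0$ gives $v_\nu=-H$. Hence
\begin{equation}\label{bdry}
-\langle X,\nu\rangle=T^\e p^\beta\left(H+\gamma w_\nu-\frac{cp}T\right)\leq\kappa T^\e\left(\frac{\kappa T}c\right)^{\beta-1}p ,
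\end{equation}
because the middle expression is nonpositive when $p\geq\kappa T/c$.

\emph{Step 3: integration.} Extend $X$ and $G$ by zero on $\{p=0\}$. Integrals in this step are over $M\setminus\overline\Omega$. Let $0\leq\chi\leq1$ be Lipschitz with compact support, vanishing near the singular set of $\partial\Omega$. Let $\xi(p)$ be $0$ for $p\leq\delta$, $1$ for $p\geq2\delta$, and linear in between. On the support of $\chi$, both $\nabla p$ and $X$ are bounded, and
\[
\langle\nabla\xi(p),X\rangle=\xi'(p)f^\e\left(p^{\beta-1}|\nabla p|^2-p^\beta\langle\nabla p,\gamma\nabla w+c\nabla\tau\rangle\right)\geq-C\delta^{\beta-1}.
\]
Apply the divergence theorem to $\chi^2\xi(p)X$ and let $\delta\to0$. We find that $\int\chi^2G$ is finite. By \eqref{XG}, \eqref{bdry} and $\omega(\partial\Omega)=1$,
\begin{equation}\label{cacc}
\int\chi^2G\leq\kappa T^\e\left(\frac{\kappa T}c\right)^{\beta-1}+C\left(\int\chi^2G\right)^{1/2}\left(\int|\nabla\chi|^2f^\e p^\beta\right)^{1/2}.
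\end{equation}

We can let $\chi\to1$ so that the last integral tends to zero. At infinity this follows from \eqref{finite}. The singular set is compact and has zero $(n-4)$-dimensional measure. Cover it by finitely many balls $B(x_i,r_i)$ with $\sum r_i^{n-4}$ small, and use the minimum of the usual cut-off functions. The Caccioppoli inequality for the bounded subharmonic function $T-f$ gives $\int_{B(x_i,2r_i)}(1+p^2)\leq Cr_i^{n-2}$. So these balls contribute at most $C\sum r_i^{n-4}$.

It follows that $\int G\leq\kappa T^\e(\kappa T/c)^{\beta-1}$. Let $\beta\to1$. By Fatou's lemma,
\[
\int_{\{p>0\}} f^\e\left(\frac{\mathcal D}p+\gamma p\left|\nabla w-\tfrac12\nabla v-\tfrac\e2\nabla\tau\right|^2\right)+\left(\frac{\theta(1-\e)}2-\frac\e m\right)\e\int f^{\e-2}p^3\leq\kappa T^\e .
\]
Now let $\e\to0$, using Fatou's lemma and \eqref{holder}. This proves \eqref{keyineq} with $\lambda$ in place of $\Lambda$. Since $f$ does not depend on $E$, we may take the supremum over $E$. Finally, taking any bounded smooth domain for $\Omega$ shows that $\Lambda<\infty$.
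\end{proof}

\begin{lemma}\label{rigid}
If an end $F$ of finite volume has $I(F)\leq\theta\sqrt\Lambda$, then Theorem \ref{main}(1) holds.
\end{lemma}

\begin{proof}
By Lemma \ref{bub}(1) there are bounded bubbles $\Omega_j\subset F\setminus B(j)$ with $\mathfrak h\leq\theta\sqrt\Lambda+1/j$. Let $f_j$ be their normalized potentials. For $f_j$, the integral in \eqref{keyineq} is at most $1/j$.

Let $t_j$ be the minimum of $f_j$ on $\overline{B(1)}$. By \eqref{level}, the function $\min(f_j/t_j,1)\in W^{1,2}(M)$ has energy $1/t_j$. This energy is at least the capacity of $\overline{B(1)}$, which is positive. So $t_j$ is bounded. By the Harnack inequality, a subsequence of $f_j$ converges smoothly on compact sets to a harmonic function $f$ on $M$.

Let $\phi$ be a cut-off function supported in $F$ and equal to $1$ on $F$ outside a compact set. It lies in $W^{1,2}(M)$, so \eqref{flux} gives $\int\langle\nabla f_j,\nabla\phi\rangle=1$ for large $j$. Hence $f$ is not constant.

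Let $p=|\nabla f|$. In the limit we get $\mathcal D=0$ and $\nabla\log(p/u^2)=0$ on $\{p>0\}$. So $p$ is a positive multiple of $u^2$ on each component of $\{p>0\}$. Such a component is then closed, and equals $M$.

By Lemma \ref{boch}, $M$ is a warped product and $f=f(t)$. As $f$ is harmonic, $p$ is a multiple of $\eta^{-m}$. So $u$ is a multiple of $\eta^{-m/2}$. With $y=\eta'/\eta$, Lemma \ref{boch} and the equation for $u$ give two expressions for the weight:
\[
\frac{m^2}4(y'+y^2)=\rho=-\frac{\Delta u}u=\frac m2y'+\frac{m^2}4y^2 .
\]
Since $m>2$, $y$ is a constant $a$. After reversing $t$ and rescaling $g_N$ if necessary, $\eta=e^{at}$ with $a\geq0$, and $\rho=m^2a^2/4$. In directions tangent to $N$ we have $\Ric=\Ric_N-ma^2g$. So the bound $\Ric\geq-\gamma\rho=-ma^2$ gives $\Ric_N\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1) fails. By Lemma \ref{split}, all ends but at most one are cusps. Let $F$ be a cusp. It has finite volume by Lemma \ref{decay}. Moreover $I(F)>\theta\sqrt{\Lambda(M)}$: this holds by definition if $\Lambda(M)=0$, and by Lemma \ref{rigid} otherwise. Lemma \ref{decay} now gives $\mu(F)>2\sqrt{\Lambda(M)}$, which is (2).

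Conversely, (2) fails in case (1). For $a=0$ there are two ends of infinite volume. For $a>0$ one end has infinite volume, and the other has $\mu(F)=ma=2\sqrt{\Lambda(M)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $M$ had finite volume, cut-off functions would give $\int_M\rho\leq0$. So there is an end $E$ of infinite volume. The assertions are clear if $M$ has one end, and also in case (1) of Theorem \ref{main}, where $a>0$ because $\rho\not\equiv0$. In case (2), every other end $F$ has finite volume and
\[
\liminf_{E\ni x\to\infty}\rho\leq\Lambda(M)<\tfrac14\mu(F)^2 .
\]

It remains to show that $\mu(F)\leq2k$ whenever $k>0$ and $\rho\leq k^2$ on $F$ outside a compact set. Let $\sigma$ be a $g$-ray from the base point into $F$, and let $b=\lim_{t\to\infty}(t-\operatorname{dist}_g(\cdot,\sigma(t)))$. For large $t$ the set $\{b>t\}$ lies in $F\setminus B(t)$, and it contains the asymptotic rays issuing from its points. There $\Ric\geq-m(2k/m)^2$, so the Laplacian comparison theorem gives $\Delta b\geq-2k$.

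Since $F$ has finite volume, this inequality can be tested with bounded nonnegative Lipschitz functions of $b$. We find that $W(t)=\Vol\{b>t\}$ satisfies $-W'\leq2kW$ in the sense of distributions. Hence $\Vol(F\setminus B(t))\geq W(t)\geq ce^{-2kt}$ for some $c>0$.
\end{proof}

\section{Gluing warped products: proof of Proposition \ref{examples}}

We replace $k$ distant balls in a space form by ends of finite volume. Write $m=n-1$ and $A=m^2a^2/4$ with $a\geq0$. Let $M_a$ be the simply connected space of constant curvature $-a^2$.

\begin{lemma}\label{block}
Let $A<B\leq\infty$. There is a complete metric $dt^2+\eta^2(t)g_{S^m}$ on $\R\times S^m$ with the following properties, where $\rho_*=\frac{m^2}4\eta''/\eta$.
\begin{enumerate}
\item For large $t$ it is the metric of $M_a$ in polar coordinates.
\item $\Ric\geq-\frac4m\rho_*$ and $A\leq\rho_*\leq B$. As $t\to-\infty$, $\rho_*\to B$ and $m\eta'/\eta\to2\sqrt B$.
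\item There is $c>0$ such that for all compactly supported $\phi$,
\begin{equation}\label{hardy}
\mathcal Q(\phi):=\int\left(|\nabla\phi|^2-\rho_*\phi^2\right)\geq c\int\frac{\phi^2}{1+t^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth, concave, nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(v)=v$ near $0$. For large $v$ let $\Phi(v)=4(B-A)/m^2$ if $B<\infty$, and $\Phi(v)=\log v$ if $B=\infty$. Let $\eta>0$ solve
\[
y:=\frac{\eta'}\eta=\sqrt{a^2+\Phi(v)},\qquad v=\eta^{-2}.
\]
The solution exists on all of $\R$, and increases from $0$ to $\infty$. For large $t$ it satisfies $\eta'^2=1+a^2\eta^2$. So (1) holds after a translation of $t$.

We have $y'=-v\Phi'(v)$, and therefore
\[
\rho_*=\frac{m^2}4\left(a^2+\Phi(v)-v\Phi'(v)\right).
\]
By concavity this lies in $[A,B]$, and it tends to $B$ as $t\to-\infty$. The radial Ricci curvature is $-m(y'+y^2)=-\frac4m\rho_*$. The tangential one exceeds it by $(m-1)(y'+v)=(m-1)v(1-\Phi'(v))\geq0$. This proves (2).

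Write $\phi=\eta^{-m/2}\psi$ and discard the spherical derivatives. Integration by parts gives
\begin{equation}\label{oneD}
\mathcal Q(\phi)\geq\int_{S^m}\int_\R\left(\psi_t^2+\frac{m(m-2)}4\,v\Phi'(v)\,\psi^2\right)dt\,dA .
\end{equation}
The potential is nonnegative, and it is positive on an interval because $m>2$. So the inner integral controls the value of $\psi^2$ at a point $t_0$ of that interval. Hardy's inequality for $\psi-\psi(t_0)$ on each side of $t_0$ then gives (3).
\end{proof}

On $M_a$ itself, where $\rho_*=A$, the computation \eqref{oneD} holds on $(0,\infty)$ with $\Phi(v)=v$. By Hardy's inequality,
\begin{equation}\label{hardy2}
\mathcal Q(\phi)\geq\frac14\int_{M_a}\frac{\phi^2}{\operatorname{dist}(x,\cdot)^2}\qquad\text{for every }x\in M_a .
\end{equation}

\begin{proof}[Proof of Proposition \ref{examples}]
Apply Lemma \ref{block} to each $B_i$. Let $L$ be large, and choose $x_1,\dots,x_k\in M_a$ at mutual distances greater than $2L^2$. Replace each ball $B(x_i,L)$ by the part $\{t<L\}$ of the $i$-th warped product. The result is a smooth complete manifold $M$ with $k+1$ ends. Extend $\rho_*$ by $A$, so that $\Ric\geq-\frac4m\rho_*$ on $M$. Extend $t$ as the distance to the nearest $x_i$. Then $t:M\to\R$ is proper and $1$-Lipschitz.

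Let $\vartheta=0$ for $t\leq L$, $\vartheta=\frac\pi2\cdot\frac{\log(t/L)}{\log L}$ for $L\leq t\leq L^2$, and $\vartheta=\frac\pi2$ for $t\geq L^2$. We have the localization formula
\[
\mathcal Q(\phi)=\mathcal Q(\phi\cos\vartheta)+\mathcal Q(\phi\sin\vartheta)-\int_M|\nabla\vartheta|^2\phi^2 .
\]
The function $\phi\cos\vartheta$ lives on the disjoint union of the $k$ warped products, where \eqref{hardy} applies. The function $\phi\sin\vartheta$ lives on $M_a$, where we average \eqref{hardy2} over $x_1,\dots,x_k$. So there are constants $c,C>0$, independent of $L$, with
\[
\mathcal Q(\phi)\geq\left(c-\frac C{\log^2L}\right)\int_M\frac{\phi^2}{1+t^2}.
\]
For large $L$, $M$ therefore satisfies the weighted Poincar\'e inequality with weight
\[
\rho=\rho_*+\frac c{2(1+t^2)},
\]
and $\Ric\geq-\frac4{n-1}\rho$. The metric $\rho g$ is complete, because $\rho_*\geq0$ and $\int^\infty(1+t^2)^{-1/2}dt=\infty$.

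On the end $E$ coming from $M_a$ we have $\rho\to A$. Every end of $M_a$ has $\lambda_1=A$, so $\Lambda(M)=A$. On the end $F_i$ coming from the $i$-th warped product, Lemma \ref{block}(2) gives $\rho\to B_i$ and $\mu(F_i)=2\sqrt{B_i}$.
\end{proof}

\end{document}
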